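# A short proof of sharp Hölder regularity for the $p$-Laplace Neumann problem in metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capogna, Gibara, Korte and Shanmugalingam found the sharp Hölder exponent for solutions of the $p$-Laplace Neumann problem with Morrey data in a doubling space with a Poincaré inequality. They also proved a converse for data of one sign. We give a short proof of both statements in the full range of exponents, together with the underlying gradient estimate for signed measures. The proof uses no Adams inequality, trace theorem, theory of superharmonic functions or iteration lemma. The only regularity theory it quotes is that of $p$-harmonic functions, which is needed to state the theorem.

## 1. The theorem, earlier proofs, and what is new

Let $1<p<\infty$. Throughout, $(X,d,\mu)$ is a complete connected metric measure space with more than one point. The measure $\mu$ is doubling and supports a $p$-Poincaré inequality. We write $N^{1,p}$ for the Newton–Sobolev space, $\nabla$ for a fixed Cheeger gradient, and $A(a)=|a|^{p-2}a$. The number $\tau\in(0,1]$ is the Hölder exponent of $p$-harmonic functions on $X$ from [KS, Theorem 5.2], recalled in (B3) below.

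In the Neumann problem, $X=\overline\Omega$, where $\Omega$ is a bounded John domain with uniformly perfect boundary and $\mu(\partial\Omega)=0$. The boundary carries a Radon measure $\nu$ such that, for some $0<\Theta<p$,
$$
\nu(B(\xi,r))\approx r^{-\Theta}\mu(B(\xi,r))\qquad(\xi\in\partial\Omega,\ 0<r<2\operatorname{diam}\partial\Omega). \tag{1}
$$

We follow the conventions used in the proofs of [CGKS]. Balls are taken in $\overline\Omega$, and $N^{1,p}(\Omega)$ is identified with $N^{1,p}(\overline\Omega)$. Continuity refers to a representative. The Morrey condition $g\in M^{s,\beta}(S,m)$ is a condition on full balls centred in $S$:
$$
\sup_{x\in S,\ 0<r\le r_0}\ \frac{r^{s\beta}}{m(B(x,r))}\int_{B(x,r)}|g|^s\,dm<\infty .
$$
When $S$ is bounded, $m$ is doubling and $g\in L^s(m)$, it suffices to check small radii.

**Theorem 1** ([CGKS, Theorem 1.7]). *Let $f\in L^{p'}(\partial\Omega,\nu)$, and let $u\in N^{1,p}(\Omega)$ satisfy*
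$$
\int_\Omega A(\nabla u)\cdot\nabla\varphi\,d\mu=\int_{\partial\Omega}\varphi f\,d\nu\qquad\text{for all }\varphi\in N^{1,p}(\Omega).
$$

1. *If $f\in M^{1,-(\alpha+\Theta)}(\partial\Omega,\nu)$ and $-p<\alpha<-p(1-\tau)-\tau$, then $u$ is Hölder continuous on $\overline\Omega$ with exponent $\frac{p+\alpha}{p-1}$.*
2. *Suppose that $f$ does not change sign in a ball $B_{4R}$ centred on $\partial\Omega$, and that $u$ is $\lambda$-Hölder continuous on $B_{4R}$, where $0<\lambda<\frac{p-\Theta}{p-1}$. Then $f\in M^{1,-(\lambda(p-1)-p+\Theta)}(\partial\Omega\cap B_R,\nu)$.*

### Earlier work

In $\mathbb R^n$, the relation between Hölder continuity of $u$ and growth of the measure $\Delta_pu$ was studied by Rakotoson and Ziemer [RZ]. The sharp exponent was obtained by Kilpeläinen and Zhong [KiZ]. Signed measures are treated in [O] and [TV, Theorem 5.8]. Moser iteration also gives Hölder continuity, but it starts from an Adams-type inequality and yields an unspecified exponent; see [Ha, §2].

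In metric spaces, Mäkäläinen [M1] obtained the sharp result for nonnegative measures. For signed Neumann data, [CKKSS] obtained a smaller exponent. The only earlier proof of Theorem 1 that I know is the one in [CGKS], which builds on [O] and [M1].

### What is new

The contribution is the proof, not the theorem. We keep the classical idea of comparing $u$ with its $p$-harmonic replacement. Three observations remove the machinery around that idea.

* **Fubini's theorem replaces the Adams inequality.** In [CGKS, Lemma 2.7], the measure term is controlled by the metric Adams inequality [M2] combined with the Keith–Zhong theorem [KeZ]. No gain of integrability is actually needed. Fubini's theorem bounds the contribution of each scale, and $\alpha>-p$ makes these contributions summable. We integrate only continuous functions against the measure, so traces and capacity are not needed either.
* **One test function replaces the potential theory.** In [CGKS], the converse is deduced from an estimate for Riesz measures of superharmonic functions [BMS, Lemma 4.8]. Here it follows by keeping one extra term in the Caccioppoli inequality, which the direct part needs anyway.
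* **A pointwise inequality replaces the comparison and iteration lemmas.** Inequality (9) below leads to a recurrence with no $\varepsilon$-error term, and a two-line induction solves it. This replaces [CGKS, Lemmas 3.1 and 3.8].

The individual techniques are standard. The telescoping argument of Lemma 3 is classical; see [HaK]. It has been used for trace inequalities with doubling target measures in [Mal] and [BK]. The test function in Lemma 5 is the usual Caccioppoli test function, with the level shifted by a constant.

## 2. Background and a local statement

Write $\langle g\rangle_B=\mu(B)^{-1}\int_Bg\,d\mu$ and
$$
E_w(x,r)=r\,\big\langle|\nabla w|^p\big\rangle_{B(x,r)}^{1/p}.
$$
The Poincaré inequality says that, for some $\kappa\ge1$ and every ball $B=B(x,r)$,
$$
\big\langle|w-\langle w\rangle_B|\big\rangle_B\le C\,E_w(x,\kappa r). \tag{2}
$$

Let $\sigma$ be a signed Radon measure on $X$ and let $U\subset X$ be open. We say that $u\in N^{1,p}(U)$ *solves $-\Delta_pu=\sigma$ in $U$* if
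$$
\int_U A(\nabla u)\cdot\nabla\varphi\,d\mu=\int_U\varphi\,d\sigma \tag{3}
$$
for every continuous $\varphi\in N^{1,p}(U)$ with compact support in $U$. If $\sigma=0$, then $u$ is *$p$-harmonic*.

We quote the following standard facts. None of them involves an inhomogeneous equation.

**(B1) Calculus** [BB, Ch, Sh]. Closed bounded sets are compact, and $\mu$-almost every point is a Lebesgue point of a given locally integrable function. The gradient is linear and local, and obeys the product and chain rules. An $L$-Lipschitz function $\eta$ satisfies $|\nabla\eta|\le CL$. The space $\operatorname{Lip}_c(B)$ of Lipschitz functions compactly supported in $B$ is dense in $N^{1,p}_0(B)$.

**(B2) Harmonic replacement** [Ch, Sh]. Let $B$ be a ball of radius at most $\frac15\operatorname{diam}X$, and let $u\in N^{1,p}(B)$. Then $\int_B|\nabla v|^p\,d\mu$ has a minimizer $v$ in $u+N_0^{1,p}(B)$. It satisfies $\int_BA(\nabla v)\cdot\nabla\varphi\,d\mu=0$ for all $\varphi\in N_0^{1,p}(B)$.

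**(B3) Regularity of $p$-harmonic functions** [KS, §4 and Theorem 5.2]. After enlarging $\kappa$ if necessary, the following holds. If $v$ is $p$-harmonic in $B(x,2\kappa s)$ and $2\kappa s\le\frac15\operatorname{diam}X$, then $v$ is continuous and, for $0<t\le s$ and $c\in\mathbb R$,
$$
\operatorname*{osc}_{B(x,t)}v\le C\Big(\frac ts\Big)^{\tau}\operatorname*{osc}_{B(x,s)}v,
\qquad
\sup_{B(x,s)}|v-c|\le C\,\langle|v-c|\rangle_{B(x,2s)} .
$$

The paper [KS] assumes a Poincaré inequality with an exponent below $p$, which is automatic by [KeZ]. We make no other use of that fact, and our proof works for every $\tau$ for which (B3) holds.

Constants $C$ depend only on $p$, the exponent $\lambda$ below, the doubling constant, and the constants in (2) and (B1)–(B3). We will deduce Theorem 1 from the following local result, in which $X$ need not be bounded.

**Theorem 2.** *Let $u$ solve $-\Delta_pu=\sigma$ in $U$. Let $\lambda>0$ and $\alpha=\lambda(p-1)-p$.*

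**(a)** *Suppose that $\lambda<\tau$ and*
$$
|\sigma|(B(x,r))\le Mr^\alpha\mu(B(x,r))\qquad(x\in X,\ 0<r\le R_0). \tag{4}
$$
*Put $R_1=\min\{R_0/(4\kappa),\ \frac15\operatorname{diam}X\}$. If $B(x,R)\subset U$ and $0<r\le R\le R_1$, then*
$$
E_u(x,r)\le C\Big(R^{-\lambda}E_u(x,R)+M^{1/(p-1)}\Big)\,r^\lambda . \tag{5}
$$
*Moreover, $u$ is $\lambda$-Hölder continuous on compact subsets of $U$.*

**(b)** *Suppose that $\sigma$ has one sign on $B(x,2r)\subset U$, and that $u$ is $\lambda$-Hölder continuous there with constant $H>0$. Then*
$$
|\sigma|(B(x,r))\le CH^{p-1}r^\alpha\mu(B(x,r)).
$$

## 3. Three elementary lemmas

**Lemma 3.** *Let $y$ be a Lebesgue point of $w\in N^{1,p}(B(y,4\kappa r))$, and let $d(y,z)\le3r$. With $r_j=2^{2-j}\kappa r$,*
$$
|w(y)-\langle w\rangle_{B(z,r)}|\le C\sum_{j\ge0}E_w(y,r_j).
$$

*Proof.* Put $B_j=B(y,2^{2-j}r)$. By doubling and (2),
$$
|\langle w\rangle_{B_{j+1}}-\langle w\rangle_{B_j}|\le CE_w(y,r_j).
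$$
Since $B(z,r)\subset B_0\subset B(z,7r)$, we likewise have $|\langle w\rangle_{B(z,r)}-\langle w\rangle_{B_0}|\le CE_w(y,r_0)$. Add these inequalities and use $\langle w\rangle_{B_j}\to w(y)$. ∎

**Lemma 4.** *Assume (4) with $\alpha>-p$. If $B=B(x,r)$, $r\le R_1$ and $\varphi\in\operatorname{Lip}_c(B)$, then*
$$
\int|\varphi|\,d|\sigma|\le CMr^\alpha\mu(B)\,E_\varphi(x,r).
$$

*Proof.* If $d(y,\xi)<s$, then $\mu(B(\xi,s))\le C\mu(B(y,s))$. So for $s\le R_0$, Fubini's theorem and (4) give
$$
\begin{aligned}
\int E_\varphi(y,s)^p\,d|\sigma|(y)
&=s^p\int_B|\nabla\varphi(\xi)|^p\int_{B(\xi,s)}\frac{d|\sigma|(y)}{\mu(B(y,s))}\,d\mu(\xi)\\
&\le CMs^{p+\alpha}\int_B|\nabla\varphi|^p\,d\mu .
\end{aligned} \tag{6}
$$

Since $X$ is connected and $\operatorname{diam}X>4r$, there is a point $z$ with $d(x,z)=2r$. Then $\varphi=0$ on $B(z,r)$, so Lemma 3 gives $|\varphi(y)|\le C\sum_jE_\varphi(y,r_j)$ for every $y\in B$. Take $L^p(|\sigma|)$-norms and use (6). As $p+\alpha>0$, the resulting geometric series converges:
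$$
\|\varphi\|_{L^p(|\sigma|)}\le C\sum_{j\ge0}\big(Mr_j^{p+\alpha}\big)^{1/p}\|\nabla\varphi\|_{L^p(\mu)}
\le C\big(Mr^\alpha\mu(B)\big)^{1/p}E_\varphi(x,r).
$$
Hölder's inequality and $|\sigma|(B)\le Mr^\alpha\mu(B)$ finish the proof. ∎

**Lemma 5.** *Let $w$ be a continuous solution of $-\Delta_pw=\sigma$ in $B(x,2r)$. Suppose that $\sigma\ge0$ and $\operatorname{osc}w\le\omega<\infty$ on this ball. Then*
$$
E_w(x,r)^p+\omega\,r^p\,\frac{\sigma(B(x,r))}{\mu(B(x,r))}\le C\omega^p .
$$

*Proof.* Choose $\eta\in\operatorname{Lip}_c(B(x,2r))$ with $0\le\eta\le1$, $\eta=1$ on $B(x,r)$ and $|\nabla\eta|\le C/r$. Put $h=\omega+\sup_{B(x,2r)}w-w$, so that $\omega\le h\le2\omega$. Testing (3) with $\eta^ph$ and using Young's inequality,
$$
\begin{aligned}
\int\eta^p|\nabla w|^p\,d\mu+\int\eta^ph\,d\sigma
&=p\int\eta^{p-1}h\,A(\nabla w)\cdot\nabla\eta\,d\mu\\
&\le\frac12\int\eta^p|\nabla w|^p\,d\mu+C\omega^pr^{-p}\mu(B(x,2r)).
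\end{aligned}
$$
Absorb the first term on the right, and use $h\ge\omega$ and doubling. ∎

## 4. Proof of Theorem 2

**Part (b).** Apply Lemma 5 to $u$ or $-u$ with $\omega=H(4r)^\lambda$, and divide by $\omega$.

**Part (a).** Let $B=B(x,r)$ with $r\le R$, and let $v$ be the harmonic replacement of $u$ in $B$. By minimality, $E_v(x,r)\le E_u(x,r)$. Let $0<\delta\le1/(4\kappa)$. In Steps 1 and 2, only the constant $C_\delta$ depends on $\delta$.

*Step 1: decay for $v$.* Apply in turn Lemma 5 with zero measure, (B3) with $s=r/(2\kappa)$ and $c=\langle v\rangle_{B(x,2s)}$, and (2). This gives
$$
E_v(x,\delta r)\le C\operatorname*{osc}_{B(x,2\delta r)}v\le C\delta^\tau E_v(x,r)\le C\delta^\tau E_u(x,r). \tag{7}
$$

*Step 2: comparison.* By (3) and Lemma 4,
$$
\int_BA(\nabla u)\cdot\nabla\varphi\,d\mu\le CMr^\alpha\mu(B)E_\varphi(x,r)\qquad\text{for }\varphi\in\operatorname{Lip}_c(B).
$$
Both sides are continuous in $\nabla\varphi\in L^p(B)$. By density, the inequality holds for $\varphi=u-v$. For this $\varphi$ we have $\int_BA(\nabla v)\cdot\nabla\varphi\,d\mu=0$ and $E_\varphi(x,r)\le2E_u(x,r)$. Hence, with $D(a,b)=(A(a)-A(b))\cdot(a-b)$,
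$$
\int_BD(\nabla u,\nabla v)\,d\mu\le CMr^\alpha\mu(B)E_u(x,r). \tag{8}
$$

By Cauchy–Schwarz, $D(a,b)\ge(|a|^{p-1}-|b|^{p-1})(|a|-|b|)$. This product is nonnegative, and it is at least $\frac12(1-2^{1-p})|a|^p$ when $|a|>2|b|$. So for all vectors $a,b$,
$$
|a|^p\le2^p|b|^p+C\,D(a,b). \tag{9}
$$
Take $a=\nabla u$ and $b=\nabla v$, average over $B(x,\delta r)$, and multiply by $(\delta r)^p$. Using (7), (8), $D\ge0$, doubling and $p+\alpha=\lambda(p-1)$, we obtain
$$
E_u(x,\delta r)^p\le C_1\delta^{\tau p}E_u(x,r)^p+C_\delta M\,r^{\lambda(p-1)}E_u(x,r). \tag{10}
$$

*Step 3: induction.* Since $\lambda<\tau$, we can fix $\delta$ with $C_1\delta^{\tau p}\le\frac12\delta^{\lambda p}$. Put
$$
K=\max\Big\{R^{-\lambda}E_u(x,R),\ \big(2C_\delta\delta^{-\lambda p}M\big)^{1/(p-1)}\Big\}.
$$
If $E_u(x,r)\le Kr^\lambda$, then each term on the right of (10) is at most $\frac12K^p(\delta r)^{\lambda p}$, so $E_u(x,\delta r)\le K(\delta r)^\lambda$. Thus $E_u(x,r)\le Kr^\lambda$ for $r=R,\delta R,\delta^2R,\dots$

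For $\delta^{k+1}R<r\le\delta^kR$, doubling gives $E_u(x,r)\le CE_u(x,\delta^kR)\le CKr^\lambda$. This proves (5).

*Step 4: Hölder continuity.* Let $F\subset U$ be compact. Choose $R\le R_1$ with $B(x,R)\subset U$ for all $x\in F$. By doubling, $\inf_{x\in F}\mu(B(x,R))>0$. So (5) gives a constant $K_F$ with
$$
E_u(x,r)\le K_F\,r^\lambda\qquad(x\in F,\ 0<r\le R). \tag{11}
$$
Let $y,z\in F$ be Lebesgue points of $u$ with $0<r=d(y,z)\le R/(4\kappa)$. By Lemma 3 and (11), both $u(y)$ and $u(z)$ lie within $CK_Fr^\lambda$ of $\langle u\rangle_{B(z,r)}$. Hence
$$
|u(y)-u(z)|\le CK_F\,d(y,z)^\lambda .
$$
Lebesgue points have full measure and are therefore dense in $U$. So $u$ has a locally $\lambda$-Hölder representative on $U$, and such a function is $\lambda$-Hölder on every compact subset. ∎

## 5. Proof of Theorem 1

Take $X=U=\overline\Omega$, which is compact, and $\sigma=f\nu$. Then $u$ solves $-\Delta_pu=\sigma$ in $X$. By (1), for $\xi\in\partial\Omega$ and small $r$,
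$$
\frac{r^{-(\alpha+\Theta)}}{\nu(B(\xi,r))}\int_{B(\xi,r)}|f|\,d\nu\ \approx\ \frac{|\sigma|(B(\xi,r))}{r^\alpha\mu(B(\xi,r))}. \tag{12}
$$

**Part 1.** Put $\lambda=\frac{p+\alpha}{p-1}$. The assumption on $\alpha$ says exactly that $0<\lambda<\tau$. By (12), condition (4) holds for small balls centred on $\partial\Omega$. Any other ball $B(x,r)$ either misses $\partial\Omega$, and so has $|\sigma|$-measure zero, or satisfies
$$
B(x,r)\subset B(\xi,2r)\subset B(x,3r)\qquad\text{for some }\xi\in\partial\Omega.
$$
By doubling, (4) holds for all centres after adjusting $M$ and $R_0$. Theorem 2(a) shows that $u$ is $\lambda$-Hölder continuous on $\overline\Omega$.

**Part 2.** Put $\alpha=\lambda(p-1)-p$. If $\xi\in\partial\Omega\cap B_R$ and $r\le R$, then $B(\xi,2r)\subset B_{4R}$. Theorem 2(b) bounds the right side of (12) uniformly in $\xi$ and $r$, which is the required Morrey condition. ∎

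**The gradient estimate for signed measures.** Theorem 2 also contains [CGKS, Theorem 1.10 and Corollary 1.11]. Since $1-\lambda=\frac{1+\alpha}{1-p}$, estimate (11) says that
$$
|\nabla u|\in M^{p,\frac{1+\alpha}{1-p}}(F,\mu).
$$
For their Theorem 1.10, take $U=B(z_0,2R)$ and $F=\overline{B(z_0,R)}$. For their Corollary 1.11, take $U=F=\overline\Omega$.

The growth condition in [CGKS, (1.9)] is written for centres on $\partial\Omega$. For measures carried by $\partial\Omega$, this is equivalent to (4), as shown above. For measures that charge $\Omega$, it must be read at all centres, which is how it is used in the proof of [CGKS, Lemma 3.1].
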